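\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wM}{\widetilde{M}}

\title{Near-representability of matroids with a large projective geometry minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a simple, highly connected matroid with a large projective geometry minor over $\GF(q)$ and no $U_{2,q^2+1}$-minor. Without assuming that $M$ is representable, we prove that its rank function agrees with that of a $\GF(q)$-representable matroid, except on sets that are unions of boundedly many independent sets. It follows that $M$ is $\GF(q)$-representable unless it has a hyperplane of this kind. It also follows that, if $M$ is quadratically dense, one projection and one lift make it $\GF(q)$-representable. Exceptional sets do occur: we disprove a conjecture of Geelen and Kapadia for every $q \geq 3$.
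\end{abstract}

\section{Introduction}

A matroid $M$ is \emph{vertically $k$-connected} if, for each partition $(A,B)$ of $E(M)$ with $r(A)+r(B)-r(M)<k-1$, one of $A$ and $B$ is spanning. We call a set \emph{$d$-sparse} in $M$ if it is a union of $d$ independent sets. Our main result is the following.

\begin{theorem}\label{thm:main}
For each prime power $q$ there are integers $k$, $n$ and $d$ with the following property. If $M$ is a simple, vertically $k$-connected matroid with a $\PG(n-1,q)$-minor and no $U_{2,q^2+1}$-minor, then there is a $\GF(q)$-representable matroid $\wM$, with the same ground set and rank as $M$, such that every set $X$ with $r_M(X)\neq r_{\wM}(X)$ is $d$-sparse in $M$.
\end{theorem}

Here $M$ need not be representable over any field. For representable matroids an exact result is known.

\begin{theorem}[Geelen, Kapadia, \cite{GK}]\label{thm:GK}
Let $q$ be a prime power and let $n$ be sufficiently large. Every $3$-connected, representable matroid with a $\PG(n-1,q)$-minor and no $U_{2,q^2+1}$-minor is $\GF(q)$-representable.
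\end{theorem}

Geelen and Kapadia showed that representability cannot simply be dropped from this theorem. They conjectured that it can be replaced by more connectivity and shorter lines: every vertically $4$-connected matroid with a $\PG(2,q)$-minor and no $U_{2,q+2}$-minor should be $\GF(q)$-representable \cite[Conjecture 1.3]{GK}. This holds for $q=2$ by Tutte's characterization of binary matroids. It fails for every other $q$, however large the connectivity and the geometry are.

\begin{theorem}\label{thm:example}
For each prime power $q\geq 3$ and each $n\geq 3$, there is a simple matroid that is vertically $k$-connected for all $k$, has a $\PG(n-1,q)$-minor, has no $U_{2,q+2}$-minor, and is not representable over any field.
\end{theorem}

These matroids have a hyperplane that is a circuit. The first part of the next theorem says that every counterexample with enough connectivity and a large enough geometry has a hyperplane that is nearly as sparse. An \emph{elementary projection} is a single-element extension followed by contraction of the new element, and an \emph{elementary lift} is the reverse operation.

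\begin{theorem}\label{thm:dense}
Let $M$, $\wM$ and $d$ be as in Theorem~\ref{thm:main}, and let $c=(q^2+1)d$.
\begin{enumerate}[(i)]
\item Either $M$ is $\GF(q)$-representable or it has a $d$-sparse hyperplane.
\item If $|E(M)|>c\,r(M)$, then $|r_M(X)-r_{\wM}(X)|\leq 1$ for all $X\subseteq E(M)$.
\item If $|E(M)|>c\,r(M)^2$, then $M$ and $\wM$ have a common elementary projection.
\end{enumerate}
\end{theorem}

Geelen, Gerards and Whittle \cite[Conjecture 9.1]{GGWhigh} conjectured that their structure theory extends beyond finite fields. They predict that a highly connected matroid without a given uniform minor is a bounded number of elementary lifts and projections away from a frame matroid, the dual of one, or a matroid representable over a field of bounded order. Part (iii) proves this for the matroids to which it applies. It also gives a counterpart of the density theorem in \cite{GK} that needs no representability.

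\begin{theorem}\label{thm:growth}
For each $\ell\geq 3$ there are integers $k$ and $c$ such that every simple, vertically $k$-connected, rank-$r$ matroid with no $U_{2,\ell+2}$-minor and more than $cr^2\lfloor\sqrt{\ell}\rfloor^{r}$ elements has a common elementary projection with a matroid representable over a field of order at most $\ell$.
\end{theorem}

For example, a highly connected matroid with no $U_{2,5}$-minor and more than $cr^2$ points is one projection and one lift away from a binary or ternary matroid.

The closest earlier structural results for non-representable matroids need the geometry as a restriction. Geelen and Kapadia \cite{GKplane} proved that a vertically $4$-connected matroid with a $\PG(2,q)$-restriction and no $U_{2,q^2+1}$-minor is $\GF(q)$-representable. Geelen and Nelson \cite{GN} proved the conjecture of Geelen, Gerards and Whittle for matroids spanned by a projective geometry or a clique. For geometries as minors, Geelen, Gerards and Whittle \cite{GGWrota} showed that no excluded minor for $\GF(q)$-representability contains a large one. As in that paper, we build a representable candidate and then compare it with $M$.

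We do not prove the whole projective geometry case of the conjecture in \cite{GGWhigh}. Theorem~\ref{thm:main} says nothing about sparse sets, and it does not allow longer lines. Our $k$ is large, so Theorem~\ref{thm:main} does not contain Theorem~\ref{thm:GK}. Undefined notation follows Oxley \cite{Oxley}.

\section{Dense matroids}

In this section we deduce Theorems~\ref{thm:dense} and~\ref{thm:growth} from Theorem~\ref{thm:main}, and then construct the matroids of Theorem~\ref{thm:example}. A set is \emph{distinguishing} for two matroids on the same ground set if it has different ranks in them. When discussing a distinguishing set $X$, we name the matroids $M^-$ and $M^+$ so that $r^-(X)<r^+(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $E=E(M)$ and $r=r(M)$. If every hyperplane of $M$ is a flat of $\wM$, then $M$ is a quotient of $\wM$ of the same rank, so $M=\wM$. Otherwise some hyperplane $H$ of $M$ spans, in $\wM$, an element $e\notin H$. Then $H$ or $H+e$ is distinguishing, and (i) follows.

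Neither matroid has a $U_{2,q^2+1}$-minor. So if $r^-(J)\leq r-2$, then $E$ is covered by at most $q^2$ hyperplanes of $M^-$ that contain $J$. Any of these that spans $M^+$ is distinguishing, and hence $d$-sparse. If $r^+(X)\geq r^-(X)+2$, extend an $M^+$-basis of $X$ to a basis $J$ of $M^+$. Then $r^-(J)\leq r-2$, so $E$ is $q^2d$-sparse. This proves (ii).

For (iii), let $W$ be a minimal set with $|W|>c\,r_M(W)^2$, and let $w=r_M(W)$. No set containing $W$ is distinguishing. Adding a point freely to $\cl(W)$ and contracting it gives the rank function $X\mapsto\min\{r(X),r(X\cup W)-1\}$. Suppose that the two resulting matroids differ on $X$. Then $X$ is distinguishing and, by (ii), $r^+(X\cup W)>r^+(X)$. So some hyperplane $H$ of $M^+$ contains $X$ but not $W$.

Extend an $M^+$-basis of $X$ to an $M^+$-basis $J$ of $H$. Then $r^-(J)\leq r-2$, and every hyperplane of $M^-$ that contains $J$ and meets $W-H$ spans $M^+$. Hence $|W-H|\leq q^2dw$. The set $W\cap H$ is either $d$-sparse or has rank less than $w$ in $M$. Thus $|W|\leq cw$ or $|W|\leq c(w-1)^2+cw$, and both contradict $|W|>cw^2$.
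\end{proof}

The next result is due to Geelen, Kung and Whittle \cite{GKW} for $q_0=1$, and to Geelen and Kabell \cite{GKab} for $q_0\geq 2$.

\begin{theorem}\label{thm:GKW}
For all $\ell\geq2$, $q_0\geq1$ and $n$, there is an integer $c$ such that every simple rank-$r$ matroid with no $U_{2,\ell+2}$-minor and more than $cr^2q_0^r$ elements has a $\PG(n-1,q)$-minor for some prime power $q>q_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Choose $k$, $n$ and $c$ large enough for Theorem~\ref{thm:dense} to hold for all prime powers $q\leq\ell$, and for Theorem~\ref{thm:GKW} to hold with $q_0=\lfloor\sqrt{\ell}\rfloor$. The matroid has a $\PG(n-1,q)$-minor with $\sqrt{\ell}<q\leq\ell$. It has no $U_{2,q^2+1}$-minor, so Theorem~\ref{thm:dense}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In $\PG(2n-1,q)$, let $B$ be the set of unit vectors and $D$ the set of points with no zero coordinate. Let $M_0$ be the restriction to $B\cup D$. Since $q\geq3$, the set $D$ is spanning. For each $e\in D$ the set $B+e$ is a circuit. So lowering the rank of $B$ by one, and changing no other rank, gives a simple matroid $M$. This is the \emph{tightening} operation of Chen and Whittle \cite{CW}.

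Every basis of $M$ is a basis of $M_0$, so no rank-$2$ minor of $M$ has more than $q+1$ points. The kernel of the map $(x,y)\mapsto x+y$ from $\GF(q)^{2n}$ to $\GF(q)^n$ is spanned by a subset $Z$ of $D$. Every vector is a sum of two vectors with no zero coordinate, so $M/Z=M_0/Z$ has a $\PG(n-1,q)$-restriction.

Suppose that $E(M)$ is partitioned into two non-spanning sets. Neither is $B$, because $D$ is spanning. So they lie in the kernels of non-zero linear forms $f$ and $f'$. These forms have disjoint supports, since each unit vector lies in one of the kernels. As $q\geq3$, some point of $D$ lies in neither kernel, a contradiction. Thus $M$ is vertically $k$-connected for all $k$.

Finally, contract all but the first four unit vectors, fix $a\in\GF(q)-\{0,1\}$, and consider the pairs
\begin{align*}
A_1&=\{(1,0,0,0),(0,1,0,0)\}, & A_3&=\{(1,1,1,1),(1,1,a,a)\},\\
A_2&=\{(0,0,1,0),(0,0,0,1)\}, & A_4&=\{(1,a,1,a),(1,a,a,a^2)\}.
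\end{align*}
Write $r_{ij}$ for the rank of $A_i\cup A_j$, and so on. We have $r_1=r_2=2$ and $r_{34}=r_{123}=r_{124}=4$, while $r_{12}=r_{13}=r_{14}=r_{23}=r_{24}=3$. This violates Ingleton's inequality \cite{Ingleton},
\[ r_1+r_2+r_{34}+r_{123}+r_{124}\leq r_{12}+r_{13}+r_{14}+r_{23}+r_{24}, \]
so $M$ is not representable.
\end{proof}

\section{Linking to a projective geometry}

From now on $q$ is fixed, \emph{representable} means $\GF(q)$-representable, and $\U$ is the class of matroids with no $U_{2,q^2+1}$-minor. A rank-$r$ matroid in $\U$ has at most $q^{2r}$ points \cite{Kung}. A set $P$ is a \emph{geometry} in $N$ if $N|P\cong\PG(m-1,q)$ for some $m\geq3$.

We write $\sqcap(S,T)=r(S)+r(T)-r(S\cup T)$, and call $S$ and $T$ \emph{skew} if this is zero. We set $\lambda(A)=\sqcap(A,E-A)$, and let $\kappa(S,T)$ be the minimum of $\lambda(A)$ over $S\subseteq A\subseteq E-T$. The sets $A$ attaining the minimum are \emph{tight} for $(S,T)$. By submodularity they are closed under union and intersection.

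Suppose that deleting or contracting an element $e\notin S\cup T$ decreases $\kappa(S,T)$. Then there is a set $A$, not containing $e$, such that $A$ and $A+e$ are both tight. It follows that, in every maximal chain of tight sets, some step adds $e$ alone.

\begin{theorem}[Tutte, \cite{Tutte}]\label{thm:tutte}
For disjoint sets $S$ and $T$ in a matroid $N$, there is an independent set $I\subseteq E(N)-(S\cup T)$, skew to $S$ and skew to $T$, such that $\sqcap_{N/I}(S,T)=\kappa_N(S,T)$.
\end{theorem}

The following fact is well known.

\begin{lemma}\label{lem:modular}
If $P$ is a geometry in $N\in\U$, then each non-loop in $\cl(P)$ is parallel to an element of $P$, and $r(\cl(X)\cap P)=\sqcap(X,P)$ for every set $X$.
\end{lemma}

\begin{proof}
Suppose that $e\in\cl(P)$ is a new point. There is a unique minimal flat of $N|P$ that spans $e$. By contracting points of $P$, chosen outside this flat when possible, we may assume that $r(P)=3$. Then $e$ is on at most one line of $P$, so $N/e$ has a line with at least $q^2+1$ points. This proves the first statement. For the second, contract a maximal subset of $X$ that is skew to $P$ and apply the first.
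\end{proof}

A flat $F$ of $N\in\U$ is a \emph{stem} if $\si(N/F)\cong\PG(n-1,q)$ for some $n\geq3$. We call $n$ its \emph{depth}. By Lemma~\ref{lem:modular}, $\cl(Z)$ is a stem whenever $N/Z$ has a spanning geometry. A flat of corank at least three that contains a stem is a stem. The \emph{height} of a set $X$ over $F$ is $h_F(X)=r_{N/F}(X-F)$. Flats containing $F$ of height one and two are \emph{points} and \emph{lines over $F$}.

A matroid is \emph{round} if its ground set is not the union of two non-spanning sets. Projective geometries and cycle matroids of complete graphs are round, also after adding loops and parallel elements. In a round matroid, one side of any partition is spanning and the rank of the other side equals $\lambda$. We use the following consequence repeatedly: if $F$ is a stem and $Z\subseteq F$, then in any partition $(A,B)$ of $E(N/Z)$, one side spans $N/F$ and the other has height at most $\lambda_{N/Z}(A)$.

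The colouring argument in the next lemma is adapted from \cite{GK}. It uses the consequence of the Hales--Jewett Theorem \cite{HJ} that, for fixed $c$ and $m$, every $c$-colouring of a sufficiently large affine geometry over $\GF(q)$ has a monochromatic $\AG(m,q)$-restriction.

\begin{lemma}\label{lem:ramsey}
For all $j$ and $m\geq3$ there is an integer $n$ with the following property. If $F$ is a stem of $N\in\U$ of depth at least $n$ and $\lambda(F)\leq j$, then there are an element $t\notin F$ and a rank-$m$ geometry $P$ in $N/t$ with $h_F(P+t)=m+1$.
\end{lemma}

\begin{proof}
Let $G$ be a spanning geometry in $N/F$, and let $I$ be a basis of a hyperplane of $(N/F)|G$. Then $G-I$ has rank at most $j+1$ in $N/I$. Colour each element of $G$ outside that hyperplane by its parallel class in $N/I$. There are at most $q^{2(j+1)}$ colours, so there is a monochromatic set $Q$ with $(N/F)|Q\cong\AG(m,q)$. Let $t\in Q$. Then $Q\subseteq\cl_N(I+t)$, which is skew to $F$, so $N|Q\cong\AG(m,q)$. Choose $P$ to be a simplification of $(N|Q)/t$.
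\end{proof}

Let $L$ be a stem of $N$. We call $Y\subseteq L$ \emph{well linked} if $\lambda(A)\geq r(Y)$ for every set $A\supseteq Y$ that does not span $N/L$. If $N$ is vertically $k$-connected, then every subset of $L$ of rank less than $k$ is well linked.

\begin{lemma}\label{lem:link}
For all $j$ and $m>j+2$ there is an integer $n$ with the following property. Let $L$ be a stem of $N\in\U$ of depth at least $n$. Let $Y$ and $W$ be disjoint subsets of $L$ whose union spans $L$, where $Y$ is well linked and has rank $j$. Then there are a set $Z\subseteq W$, an element $t\notin L$, and a rank-$m$ geometry $P$ in $N'=N/(Z+t)$, such that $h_L(P+t)=m+1$ and $\kappa_{N'}(Y,P)=j$.
\end{lemma}

\begin{proof}
Choose $Z\subseteq W$ maximal such that $\lambda_{N/Z}(A)\geq j$ for each $A\supseteq Y$ that does not span $N/L$. Call such a set $A$ \emph{critical} if equality holds. The set $Y$ is critical. Critical sets have height at most $j$, and we may assume that $n>2j$, so by submodularity the union $A$ of all critical sets is critical. The maximality of $Z$ gives $W-Z\subseteq A$. Hence $F=\cl_{N/Z}(A)$ is a stem of $N/Z$ that contains $L-Z$, has depth at least $n-j$, and satisfies $\lambda_{N/Z}(F)\leq j$. Apply Lemma~\ref{lem:ramsey} to it to obtain $t$ and $P$.

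Suppose that $Y\subseteq X\subseteq E(N')-P$ and $\lambda_{N'}(X)<j$. Then $\lambda_{N/Z}(X+t)\leq j$. The complement of $X+t$ contains $P$, whose height exceeds $j$, so $X+t$ has height at most $j$. Thus $X+t$ is critical, which contradicts $t\notin F$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $P$ be a geometry in $N\in\U$, and let $Y$ be a set disjoint from $P$ with $\kappa(Y,P)=r(Y)$. Then $(N/W)|Y$ is representable for every $W\subseteq E(N)-Y$.
\end{lemma}

\begin{proof}
We use induction on $|E(N)|$. Let $D=E(N)-(Y\cup P)$. If $D$ is empty, then $P$ is spanning and $N$ is representable by Lemma~\ref{lem:modular}. An element of $D\cap\cl(P)$ is a loop or is parallel to an element of $P$; we can delete it, replacing it in $W$ by that element if necessary. So assume that $D\cap\cl(P)=\emptyset$. By induction we may also assume that $\kappa(Y,P)$ decreases when we contract any element of $D\cap W$ or delete any element of $D-W$.

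Then $E(N)-P$ is tight, and so is $A=E(N)-P-e$ for some $e\in D$. Since $e\notin\cl(P)$, it follows that $e\notin\cl(A)$. The element $e$ is not a coloop, so $\lambda_{N\backslash e}(A)<\lambda_N(A)$. By Theorem~\ref{thm:tutte}, contracting $e$ preserves $\kappa(Y,P)$. Hence $e\notin W$.

Let $T=\cl(W\cap P)\cap P$ and $H=\cl(A)\cap P$. By Lemma~\ref{lem:modular}, $A$ and $P$ are skew in $N/H$. Also $T$ and $H$ are skew in $N/(T\cap H)$, because $N|P$ is modular. So $T$ is skew to $A$ in $N/(T\cap H)$. With $W'=(W\cap A)\cup(T\cap H)$, this gives $(N/W)|Y=(N/W')|Y$. As $W'\cup Y\subseteq\cl(A)$ and $e\notin\cl(A)$, this matroid equals $(N/e/W')|Y$. Apply induction to $N/e$.
\end{proof}

Geelen and Whittle \cite{GWbw} proved that, for each $w$, only finitely many excluded minors for $\GF(q)$-representability have branch-width at most $w$. This lets us pass from bounded size to bounded branch-width.

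\begin{lemma}\label{lem:width}
For each $w$ there are integers $k$ and $n$ such that, if $M\in\U$ is vertically $k$-connected and $L$ is a stem of depth at least $n$, then every minor of $M|L$ of branch-width at most $w$ is representable.
\end{lemma}

\begin{proof}
By \cite{GWbw}, it suffices to consider a minor $(M/W)|Y$ with $|Y|\leq s$, where $s$ depends only on $q$ and $w$. Take $k=s+1$, so that $Y$ is well linked. We may enlarge $W$, without changing the minor, until $W\cup Y$ spans $L$. Apply Lemma~\ref{lem:link} with $m=s+3$. Since $t\notin L$, our minor is $(N'/(W-Z))|Y$, which is representable by Lemma~\ref{lem:peel}.
\end{proof}

The last lemma of this section moves a stem away from a well-linked set.

\begin{lemma}\label{lem:move}
For all $j$ and $m_0\geq3$ there is an integer $n$ with the following property. If $L$ is a stem of $N\in\U$ of depth at least $n$, and $R\subseteq L$ is well linked and has rank $j$, then there is a stem $L'$, skew to $R$, with $r(N/(L\cup L'))\geq m_0$.
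\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:link} with $Y=R$, $W=L-R$ and $m=m_0+2j$. In $N'$, let $F$ be a maximal set that contains $L-Z$ and is skew to $P$. Then $F$ is a stem of depth $m$. Choose $Z'\subseteq F-R$ maximal such that $N''=N'/Z'$ satisfies $\kappa_{N''}(R,P)=j$, and let $A$ be the largest tight set for $(R,P)$ in $N''$. Then $F-Z'\subseteq A$. So $h_F(A)\leq j$, and the complement of $A$ has rank at most $m+j$ in $N''$.

Let $I$ be given by Theorem~\ref{thm:tutte} for $R$ and $P$ in $N''$. As $I$ is independent and skew to $P$, we have $|I-A|\leq j$, and hence $h_F(I)\leq2j$. Extend $I$ by a subset $J$ of $F$ to a basis of $N''/P$, and let $L'=\cl_N((Z+t)\cup Z'\cup I\cup J)$. Then $P$ is a spanning geometry in $N/L'$, the set $R$ has rank $j$ in $N/L'$, and $r(N/(L\cup L'))\geq m-2j$.
\end{proof}

\section{Building a representation}

We regard a representation of $N$ as a subspace $U$ of $\GF(q)^{E(N)}$, namely the row space of a matrix. It induces representations $U|X$ and $U/X$ of $N|X$ and $N/X$. A \emph{class} of representations is an orbit under rescaling the coordinates by non-zero scalars. A rescaling fixes $U$ if and only if it is constant on each component of $N$. The automorphisms of $\GF(q)$ act simply transitively on the classes of a geometry, and we need the following extension of this fact.

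\begin{theorem}[Geelen, Whittle, \cite{GWstab}]\label{thm:stab}
Any two classes of representations of a $3$-connected matroid with a $\PG(2,q)$-minor differ by an automorphism of $\GF(q)$.
\end{theorem}

An \emph{embedded minor} of $N$ is a pair $(W,Y)$ of disjoint sets, where $W$ is independent and $W\cup Y$ is spanning. It stands for the matroid $(N/W)|Y$, and we call it a \emph{cross} if this matroid is $U_{2,4}$. A cross $(W',Y')$ is \emph{inside} $(W,Y)$ if $W\subseteq W'$ and $W'\cup Y'\subseteq W\cup Y$.

The next theorem is a consequence of Tutte's homotopy theorem. It restates, for $\GF(q)$, the facts that the foundation of a matroid is generated by cross-ratios and is the colimit of the foundations of certain embedded minors with at most seven elements; see \cite[Theorem B]{BLZ}.

\begin{theorem}[Baker, Lorscheid, Zhang, \cite{BLZ}]\label{thm:foundation}
Suppose that a class of representations is assigned to each cross of $N$, and that every embedded minor with at most seven elements has a representation inducing the assigned classes on the crosses inside it. Then exactly one class of representations of $N$ induces all of the assigned classes.
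\end{theorem}

We start with two lemmas showing that connectivity to a stem can be detected at bounded height.

\begin{lemma}\label{lem:lines}
Let $F$ be a stem of $M\in\U$ of depth $n$, and let $X\subseteq F$. If $r(X\cup(E(M)-F))>r(X)+n$, then some flat $F'\supseteq F$ of height at most two satisfies $r(X\cup(F'-F))>r(X)+h_F(F')$.
\end{lemma}

\begin{proof}
Suppose not, and let $G=\cl(X\cup I)$, where $I$ is a basis of $M/F$. If $F'$ is a point or line over $F$ that is spanned over $F$ by elements of $G$, then $F'-F\subseteq G$. Since $\si(M/F)$ is a projective geometry, it follows that $E(M)-F\subseteq G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:low}
Let $M\in\U$ be simple and vertically $3$-connected, let $F$ be a stem of depth at least $90$, and let $Y\subseteq F$ with $|Y|\leq7$. There is a flat $F'\supseteq F$ with $3\leq h_F(F')\leq87$ such that $\lambda_{M|F'}(A)\geq2$ whenever $A\subseteq F'$, $|A\cap Y|\geq2$ and $h_F(A)\leq1$.
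\end{lemma}

\begin{proof}
Start with any flat $F'\supseteq F$ of height three. Fix distinct $y,y'\in Y$, and let $\mu(F')$ be the minimum of $\lambda_{M|F'}(A)$ over the sets $A\subseteq F'$ with $y,y'\in A$ and $h_F(A)\leq1$. Enlarging $F'$ cannot decrease $\mu$. There are at most $21$ pairs, so it suffices to show that, if $\mu(F')\leq1$, then we can increase $\mu$ by adding at most two to the height.

The union of two minimizers either has height at most one, or has height two and hence connectivity at least two. By submodularity there is therefore a smallest minimizer $A_0$. We have $\lambda_M(A_0)\geq2>\mu(F')$. So Lemma~\ref{lem:lines}, applied to the stem $F'$ and the set $F'-A_0$, gives a flat $F''\supseteq F'$ with $h_{F'}(F'')\leq2$ and
\[ r(F''-A_0)-r(F'-A_0)>h_{F'}(F''). \]
Let $A\subseteq F''$ with $y,y'\in A$ and $h_F(A)\leq1$. Then $F''-A$ spans $F''$ over $F$, so
\[ \lambda_{M|F''}(A)\geq\lambda_{M|F'}(A\cap F')+h_{F'}(A). \]
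If $\lambda_{M|F''}(A)=\mu(F')$, it follows that $A_0\subseteq A\subseteq F'$. But then submodularity gives $r(F''-A)-r(F'-A)>h_{F'}(F'')$, so $\lambda_{M|F''}(A)>\lambda_{M|F'}(A)$. This contradiction shows that $\mu(F'')>\mu(F')$.
\end{proof}

An \emph{orientation} of a stem $F$ is a class $\pi$ of representations of $M/F$. It induces an orientation $\pi/F'$ of each stem $F'\supseteq F$. We now show that deep stems have canonical representations.

\begin{theorem}\label{thm:stems}
There are integers $k_1$ and $n_1$ such that the following holds for every simple, vertically $k_1$-connected $M\in\U$. To each stem $F$ of depth at least $n_1$ and each orientation $\pi$ of $F$, one can assign a class $\rho(F,\pi)$ of representations of $M|F$ so that
\[ \rho(F',\pi/F')|F=\rho(F,\pi)\quad\text{and}\quad\rho(F',\pi/F')/F=\pi|(F'-F) \]
whenever $F\subseteq F'$ and both have depth at least $n_1$.
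\end{theorem}

\begin{proof}
Fix $F$, $\pi$, and an embedded minor $(W,Y)$ of $M|F$ with $|Y|\leq7$. For $K\supseteq Y$, let $M[K]=(M/(W-K))|K$. This has both $(M/W)|Y$ and $(M/F)|(K-F)$ as minors, and $M[K']$ is a minor of $M[K]$ when $Y\subseteq K'\subseteq K$.

An \emph{anchor} is a set $P\subseteq E(M)-F$ such that $\si((M/F)|P)$ is a geometry. A set $K\supseteq Y\cup P$ is \emph{$P$-linked} if $\lambda_{M[K]}(A)\geq2$ whenever $|A\cap Y|\geq2$ and $h_F(A\cap P)\leq1$. Equivalently, $K$ satisfies the \emph{constraints}
\[ \kappa_{M[K]}(\{y,y'\},P-X)\geq2, \]
where $y,y'\in Y$ are distinct and $X$ is a point over $F$ that meets $P$. There are at most $21|P|$ constraints, and supersets of $P$-linked sets are $P$-linked. A representation of $M[K]$ is \emph{normal} if it induces the class $\pi|P$ on $(M/F)|P$.

\begin{claim}\label{clm:value}
If $K$ is $P$-linked and $M[K]$ is representable, then $M[K]$ has a normal representation. All normal representations induce the same class on any given cross inside $(W,Y)$.
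\end{claim}

Applying a field automorphism makes any representation normal. Decompose $M[K]$ into $3$-connected parts along its $1$- and $2$-separations. The cross and the geometry $\si((M/F)|P)$ are $3$-connected minors, so each is displayed in one part. If these parts were different, some set $A$ with $\lambda(A)\leq1$ would contain at least three elements of the cross and at most one element of the geometry. By roundness $h_F(A\cap P)\leq1$, which is impossible. So a single part determines the classes induced on both minors. By Theorem~\ref{thm:stab}, two normal representations differ on that part by a field automorphism. This automorphism fixes $\pi|P$, so it is trivial. This proves (\ref{clm:value}).

\begin{claim}\label{clm:width}
Let $K$ be $P$-linked. Suppose that either $K$ is minimal, or there are $e,f\in K-(Y\cup P)$ such that $K-e$ and $K-f$ are $P$-linked and no other element $g$ has both $K-e-g$ and $K-f-g$ $P$-linked. Then the branch-width of $M[K]$ is bounded by a function of $|P|$.
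\end{claim}

Consider $M[K]$ in the first case, and both $M[K-e]$ and $M[K-f]$ in the second. For each constraint that holds with equality in one of these matroids, take a maximal chain of tight sets. Regard the chain as an ordered partition of $K$, putting any removed element in the last block. We obtain $t\leq42|P|$ partitions, and each initial union of blocks has connectivity at most three in $M[K]$. Every element of $K$ outside $Y\cup P\cup\{e,f\}$ is a block by itself in one of the partitions, because its removal violates a constraint.

Order $K$ lexicographically by these partitions. An initial segment is obtained from at most $2t$ initial unions, each used once, by taking unions and intersections and then changing at most $|P|+9$ elements. So its connectivity is at most $6t+|P|+9$. This proves (\ref{clm:width}).

\medskip
Let $w_0$ be the bound in (\ref{clm:width}) for anchors of size at most $q^{181}$. Apply Lemma~\ref{lem:width} with $w=w_0+q^{181}$ to get $k,n\geq3$, and set $k_1=k$ and $n_1=n+180$. Then $M[K]$ is representable whenever it has branch-width at most $w$ and $h_F(K)\leq180$.

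A \emph{certificate} for $(W,Y)$ is a pair $(P,K)$ such that $K$ is $P$-linked, $M[K]$ is representable, $h_F(K)\leq90$ and $|P|\leq q^{90}$. To see that one exists, take $F'$ from Lemma~\ref{lem:low}, and let $P$ contain one element of $F'-F$ from each point over $F$ in $F'$. By roundness $F'$ is $P$-linked. A minimal $P$-linked subset of $F'$ then gives a certificate, by (\ref{clm:width}).

When $(W,Y)$ is a cross, we call the class given by (\ref{clm:value}) the \emph{value} of $K$.

\begin{claim}\label{clm:unique}
All certificates for a cross have the same value.
\end{claim}

Let $(P_1,K_1)$ and $(P_2,K_2)$ be certificates. We may assume that each $K_i$ is a minimal $P_i$-linked set. Extend $P_1\cup P_2$ to an anchor $P$ of the same height with $|P|\leq q^{181}$. Let $\mathcal K$ be the family of $P$-linked subsets of $K_1\cup K_2\cup P$. By (\ref{clm:width}), its minimal members have values. The set $K_i\cup P$ is in $\mathcal K$, and $M[K_i\cup P]$ has branch-width at most $w$. So $K_i$ has the same value as any minimal member of $\mathcal K$ within $K_i\cup P$.

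Suppose that two minimal members have different values. Choose $K\in\mathcal K$ minimal subject to containing two such members $K'$ and $K''$. Pick $e\in K-K'$ and $f\in K-K''$. Every minimal member within $K-e$ has the value of $K'$, and every one within $K-f$ has the value of $K''$. If $K-e-g$ and $K-f-g$ were both $P$-linked for some other element $g$, then $K-g$ would contradict the choice of $K$. So (\ref{clm:width}) applies, and $M[K]$ is representable. A normal representation of $M[K]$ induces the values of both $K'$ and $K''$, a contradiction. This proves (\ref{clm:unique}).

\medskip
Assign to each cross of $M|F$ the value of its certificates. A certificate for an embedded minor is also a certificate for every cross inside it. So Theorem~\ref{thm:foundation} gives a class $\rho(F,\pi)$ inducing all of these values. It remains to check the two identities, and by Theorem~\ref{thm:foundation} we may do so on crosses.

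For the first identity, we may assume that $h_F(F')=1$. Let $x\in F'-F$, and let $(W,Y)$ be a cross of $M|F$. Take a certificate $(P',K')$ for the cross $(W+x,Y)$ of $M|F'$ by the construction above. Extend $P'+x$ to an anchor $P$ over $F$ of the same height with $|P|\leq q^{88}$. The matroid of the certificate $(P',K')$ is a minor of $M[K'\cup P]$, obtained by removing elements of $P$. Hence $K'\cup P$ is $P$-linked and $M[K'\cup P]$ has branch-width at most $w$. So $(P,K'\cup P)$ is a certificate for $(W,Y)$, and its normal representations show that the two values agree.

For the second identity, let $(W,Y)$ be a cross of $M|F'$ with $F\subseteq\cl(W)$. Take a rank-$5$ geometry $K$ in $M/W$ that contains $Y$, and a plane $P$ of $K$ that is skew to $Y$. Then $(P,K)$ is a certificate, and $\pi$ induces a normal representation of it. So the value of the cross is the class induced by $\pi$.
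\end{proof}

Next we glue these representations together. Let $n_2=n_1+6$.

\begin{theorem}\label{thm:glue}
Let $M\in\U$ be simple and vertically $k_1$-connected, and let $\pi$ be an orientation of a stem $L$ of depth at least $n_2$. Up to rescaling, there is exactly one subspace $U$ of $\GF(q)^{E(M)}$ such that $U/L\in\pi$ and $U|F\in\rho(F,\pi/F)$ for all flats $F\supseteq L$ of height at most four. Moreover, $U|F\in\rho(F,\pi/F)$ for every stem $F\supseteq L$ of depth at least $n_1+2$.
\end{theorem}

\begin{proof}
Write $\rho_F$ for $\rho(F,\pi/F)$, and fix $\Pi\in\pi$ and $U_L\in\rho_L$. Call $V\in\rho_F$ \emph{standard} if $V|L=U_L$ and $V/L=\Pi|(F-L)$. Standard members exist by Theorem~\ref{thm:stems}. Since $(M|F)/L$ is connected, they form a single orbit under multiplying each component of $M|L$ by its own scalar.

For a component $C$ of $M|L$, the \emph{$C$-part} of a standard $V$ consists of its vectors that vanish on $L-C$. The space $V$ is determined by its parts, and rescaling $C$ changes only the $C$-part. As $M$ is connected, Lemma~\ref{lem:lines} with $X=L-C$ gives a flat $F_C\supseteq L$ of height at most two such that $C$ is not a separator of $M|F_C$. Thus different scalars on $C$ give different $C$-parts on $F_C$. Fix one of these $C$-parts.

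Let $F\supseteq L$ have depth at least $n_1+2$. For each $C$, exactly one $C$-part on $\cl(F\cup F_C)$ restricts to the fixed one on $F_C$. The restrictions of these parts to $F$ determine a standard member $U_F$ of $\rho_F$. By uniqueness, $U_{F'}|F=U_F$ whenever $F\subseteq F'$.

For any flat $F\supseteq L$, let $V_F$ be the space of vectors on $F$ whose restriction to $H$ lies in $U_H$ for every flat $H$ with $L\subseteq H\subseteq F$ and $h_L(H)\leq2$. Set $U=V_{E(M)}$. A function on a vector space is linear if it is linear on each subspace of dimension at most two. Hence $V_F/L=\Pi|(F-L)$, and so $\dim V_F\leq r(F)$. It follows that $V_F=U_F$ whenever $U_F$ is defined.

We claim that each $u\in V_F$ extends to $V_{F'}$ when $F'$ is a flat covering $F$. Choose a point $G$ over $L$ that is in $F'$ but not in $F$, and extend $u|L$ to a vector of $U_G$. Let $H$ be a flat with $G\subseteq H\subseteq F'$ and $h_L(H)\leq3$. Then $H\cap F$ has height $h_L(H)-1$, and exactly one vector of $U_H$ has the given values on $H\cap F$ and on $G$. By uniqueness these vectors agree where they overlap. Each point and line over $L$ in $F'$ lies in such an $H$, so together they give the extension.

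Therefore $U|F=V_F$ for every flat $F\supseteq L$, and $U$ has the required properties. If $U'$ also has the first two properties, rescale it so that $U'|L=U_L$, $U'/L=\Pi$, and each $U'|F_C$ has the fixed $C$-part. Considering the flats $\cl(F\cup F_C)$ shows that $U'|F=U_F$ whenever $h_L(F)\leq2$. So $U'\subseteq U$, and both have dimension $r(M)$.
\end{proof}

Let $\wM(L,\pi)$ be the matroid represented by $U$. It has rank $r(M)$, and it agrees with $M$ after contracting $L$ and after restricting to any stem $F\supseteq L$ of depth at least $n_2$. For such a stem $F$, the subspace $U$ also has the defining properties for $(F,\pi/F)$. Hence
\begin{equation}\label{eq:same}
\wM(L,\pi)=\wM(F,\pi/F).
\end{equation}

\section{The proof of Theorem~\ref{thm:main}}

We need two published results and one more lemma. By a theorem of Edmonds \cite{Edmonds}, a set $X$ is $d$-sparse if and only if $|Q|\leq d\,r(Q)$ for all $Q\subseteq X$. The second result turns density into a clique.

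\begin{theorem}[Geelen, Whittle, \cite{GWclique}]\label{thm:clique}
For each $h$ there is an integer $d_0$ such that every simple $\GF(q)$-representable matroid $N$ with more than $d_0\,r(N)$ elements has an $M(K_h)$-minor.
\end{theorem}

\begin{lemma}\label{lem:affine}
If $N\in\U$ has an $M(K_v)$-restriction that is disjoint from a hyperplane $H$, then $v\leq q^4$.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be distinct edges and let $I$ be a basis of $H$. The fundamental circuit of $e'$ with respect to $I+e$ contains some $i\in I$. Colour the edges by their parallel classes in the rank-$2$ matroid $N/(I-i)$. There are fewer than $q^2$ colours, and $e$ and $e'$ have different colours. If two edges of a triangle have the same colour, then so does the third. So each colour class is a disjoint union of cliques, none of which contains every vertex. The edges from such a clique to a vertex outside it have distinct colours, so the clique has fewer than $q^2$ vertices. Hence every vertex has degree less than $q^4$.
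\end{proof}

The proof of the main theorem has two stages. Inside a dense distinguishing set we first find a clique that is skew to a deep stem. We then use the clique to move the disagreement between $M$ and $\wM$ into a stem, where we know that there is none.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=q^4(q^2n_2+1)$, $j=s+3$ and $k=\max\{k_1,j+1\}$. Choose $h$ so that every colouring of the edges of $K_{h-2j}$ with $q^j$ colours has a monochromatic $K_{s+4}$. Choose $n$ so that $n-1$ is at least $n_2$, at least $2j+1$, and large enough for Lemma~\ref{lem:move} with rank $s$ and $m_0=n_2$. Let $d=q^nd_0$, where $d_0$ is given by Theorem~\ref{thm:clique}.

The matroid $M$ has a stem $L_0$ of depth $n$. Choose an orientation $\pi$ of it and let $\wM=\wM(L_0,\pi)$. Suppose that a distinguishing set $X_0$ is not $d$-sparse. Then it has a subset $Q$ with $|Q|>d\,r_M(Q)$. There are fewer than $q^n$ points over $L_0$, so one of them, say $L$, satisfies $|Q\cap L|>d_0\,r_M(Q\cap L)$. As $M|L=\wM|L$ is representable, there are disjoint sets $Z_0,R_0\subseteq X_0\cap L$ with $(M/Z_0)|R_0\cong M(K_h)$.

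\begin{claim}\label{clm:handle}
There are disjoint sets $Z_1,R\subseteq X_0\cap L$ such that $(M/Z_1)|R\cong M(K_{s+1})$ and $R$ is well linked in $M/Z_1$ with respect to the stem $L-Z_1$.
\end{claim}

Call a set $A$ \emph{separating} if it does not span $M/L$ but $A\cap R_0$ spans $R_0$ in $M/Z_0$. A separating set has rank at least $h-1\geq j$, so it has connectivity at least $j$ in $M$. Choose $Z\subseteq Z_0$ maximal such that $\lambda_{M/Z}(A)\geq j$ for all separating sets $A\subseteq E(M/Z)$.

We first find a complete subgraph $R_1\subseteq R_0$ on $h-2j$ vertices with
\[ \sqcap_{M/Z}(R_1,Z_0-Z)\leq j. \]
This is trivial if $Z=Z_0$. Otherwise, by maximality, each $z\in Z_0-Z$ is avoided by a separating set $A$ with $\lambda_{M/Z}(A)=j$. Any such $A$ has height at most $j$ over $L$, and $R_0-A$ has rank at most $j$ in $M/Z_0$. By roundness, the union and the intersection of two such sets are separating, and so by submodularity they also have connectivity $j$. The smallest such set $A$ therefore avoids $Z_0-Z$. The edges in $R_0-A$ cover at most $2j$ vertices, so we can choose $R_1\subseteq A$.

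Take a representation of $(M|L)/Z$. Graphic matroids are uniquely representable. So, after scaling, the edge $ab$ of $R_1$ with $a<b$ is represented by $v_a-v_b+g_{ab}$, where the $g_{ab}$ lie in a subspace $G$ of dimension at most $j$ and the $v_a$ are affinely independent modulo $G$. There are $s+4$ vertices among which $g_{ab}$ is a constant $g$. Let $T$ be a triangle on three of them and $R$ the clique on the others. Let $Z_1=Z\cup T$. Since $T$ spans $g$, we have $(M/Z_1)|R\cong M(K_{s+1})$.

Suppose that $A\supseteq R$ does not span $M/L$ and that $\lambda_{M/Z_1}(A)<s$. The matroid $((M/Z_0)|R_0)/T$ is round and $R$ has rank $s$ in it, so $A\cap R_0$ spans it. Thus $A\cup T$ is separating, and $\lambda_{M/Z}(A\cup T)<s+3=j$. This contradiction proves (\ref{clm:handle}).

\medskip
By Lemma~\ref{lem:move}, applied in $M/Z_1$, there is a stem $L'\supseteq Z_1$ of $M$ such that $L'-Z_1$ is skew to $R$ in $M/Z_1$, and $L''=\cl(L\cup L')$ has depth at least $n_2$. Choose an orientation $\pi'$ of $L'$ with $\pi'/L''=\pi/L''$. Applying (\ref{eq:same}) twice gives $\wM=\wM(L',\pi')$. So $M/L'=\wM/L'$, and $M|F=\wM|F$ for every stem $F\supseteq L'$ of depth at least $n_2$.

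Since $Z_1\subseteq X_0\cap L$, we have $M/Z_1\neq\wM/Z_1$. Choose $Z$ maximal with $Z_1\subseteq Z\subseteq L'$ and $M/Z\neq\wM/Z$. Then $Z\neq L'$. From now on we compare the matroids $M/Z$ and $\wM/Z$, and let $r$ be their common rank. Both have $R$ as an $M(K_{s+1})$-restriction, because $M|L''=\wM|L''$. Each $z\in L'-Z$ is a non-loop in both, and contracting it makes them equal.

\begin{claim}\label{clm:corank}
If $X$ is distinguishing for $M/Z$ and $\wM/Z$, then $r^+(X)=r^-(X)+1$ and $r^+(X)>r-n_2$. Moreover, $X$ spans no element of $L'-Z$ in $M^-$.
\end{claim}

For $z\in L'-Z$ we have $r^-(X+z)=r^+(X+z)$. So $r^+(X)=r^-(X)+1$, and $X$ spans $z$ in $M^+$ but not in $M^-$. Ranks of sets containing $L'$ agree in $M$ and $\wM$, so $\cl_M(X\cup L')$ has corank $r-r^+(X)$. If this corank were at least $n_2$, the two matroids would agree on $X$. This proves (\ref{clm:corank}).

\medskip
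Take a distinguishing set, and extend an $M^+$-basis of it to a basis of $M^+$. The result is still distinguishing. By (\ref{clm:corank}), its closure in $M^-$ is a hyperplane $H$ of $M^-$ that spans $M^+$ and avoids some $z\in L'-Z$. Hence $M^-|H=(M^-/z)|H$ is representable.

The flat $H\cap R$ of the clique corresponds to a partition of the vertices. One vertex from each block gives a clique disjoint from $H$, so by Lemma~\ref{lem:affine} there are at most $q^4$ blocks. Thus $H$ contains a clique $R'\subseteq R$ with more than $q^2n_2$ vertices. Let $T$ be a spanning tree of $R'$, and extend it within $H$ to a basis $J$ of $M^+$. Then $J$ is dependent in $M^-$.

Consider a representation of $M^-|H$ in which the edge $ab$ of $R'$ is $\pm(v_a-v_b)$, with the $v_a$ affinely independent. Some non-trivial linear combination of $J-T$ equals a vector $\sum_a c_av_a$ with $\sum_a c_a=0$. Let $p$ be the characteristic of $\GF(q)$. More than $pn_2$ of the coefficients $c_a$ are equal, so we can partition the vertices of $R'$ into $n_2+1$ non-empty sets on each of which the coefficients sum to zero. Let $T'$ be a forest whose components are these sets.

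Then $T'$ spans $\sum_a c_av_a$, so $(J-T)\cup T'$ is dependent in $M^-$. But $J-T$ is skew to $R'$ in $M^+$, so $(J-T)\cup T'$ is independent in $M^+$. It is therefore a distinguishing set of rank $r-n_2$ in $M^+$, contrary to (\ref{clm:corank}).
\end{proof}

\end{document}
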